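\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fobet}{\ensuremath{FO^2[<,\mathtt{bet}]}}
\newcommand{\fofac}{\ensuremath{FO^2[<,\mathtt{betfac}]}}
\newcommand{\fosuc}{\ensuremath{FO^2[<,\mathtt{suc}]}}
\newcommand{\suc}{\mathtt{suc}}
\newcommand{\old}{\mathit{old}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\da}{\mathbf{DA}}
\newcommand{\meda}{\mathbf{M}_e\mathbf{DA}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Req}{\mathrel{\cR}}
\newcommand{\Leq}{\mathrel{\cL}}

\title{Two-variable logic with betweenness relations:\\
A short proof of the algebraic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
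\maketitle

\begin{abstract}
We give a short proof of the theorem of Krebs, Lodaya, Pandya and Straubing that a language is definable in two-variable first-order logic with the relations `the letter $a$ occurs between $x$ and $y$' if and only if its syntactic monoid lies in $\meda$. The proof factors a word once, cutting wherever the least recently seen letter changes. The relation `$x$ and $y$ lie in the same factor' is then definable with two variables, and the rest needs only basic facts about Green's relations.

The same argument bounds the quantifier alternation depth of these languages by $|A|+1$, where $A$ is the alphabet, which confirms a conjecture of those authors. We also deduce their characterization of the logic with betweenness of factors.
\end{abstract}

\section{Introduction}

A finite word over an alphabet $A$ can be described in first-order logic by letting variables range over its positions, comparing positions with $<$, and writing $a(x)$ when position $x$ carries the letter $a$. The resulting logic $FO[<]$ defines exactly the languages with a finite aperiodic syntactic monoid~\cite{MP,Sch65}, and three reusable variables suffice to define them~\cite{Kamp}. Th\'erien and Wilke~\cite{TW} showed that two variables give the languages whose syntactic monoids lie in $\da$. They also characterized the extension \fosuc\ by the successor relation, and a theorem of Almeida~\cite{Alm} makes that characterization effective.

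Krebs, Lodaya, Pandya and Straubing introduced the logic \fobet, which has two variables and, for each letter $a$, a relation $a(x,y)$ asserting that $a$ occurs strictly between $x$ and $y$. Their main theorem~\cite[Theorem~6.1]{KLPS} states that this logic defines exactly the languages whose syntactic monoids lie in $\meda$. They proved necessity and the two-letter case in~\cite{KLPS16}, and sufficiency for all alphabets in~\cite{KLPS18}.

What makes sufficiency difficult? Induction on the alphabet lets us evaluate, in the monoid, any factor that omits a letter. But a formula can do so inside a longer word only if it can keep its variables within that factor. So we need a factorization whose boundaries the logic can see, whose factors each omit a letter, and in which a bounded number of consecutive factors contain every letter. In~\cite{KLPS} a suitable factorization is reached through two rounds of merging for each proper subalphabet containing a fixed letter, with definability re-established after every round.

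Our observation is that one step is enough. Label each position with the letter that has been absent for the longest time, and cut where the label changes. A factor labelled $c$ contains no $c$ and ends just before the next $c$. Hence the betweenness relations detect its boundary directly.

Sections~\ref{sec:logic} and~\ref{sec:algebra} recall the logic and the algebra. Section~\ref{sec:char} states the theorem and proves necessity. Section~\ref{sec:fac} introduces the factorization and proves sufficiency. The last two sections are applications. Section~\ref{sec:alt} proves the linear bound on alternation depth conjectured in~\cite[Section~3]{KLPS}, and Section~\ref{sec:betfac} derives the companion theorem~\cite[Theorem~8.1]{KLPS} on betweenness of factors.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{0.19\textwidth}p{0.33\textwidth}p{0.40\textwidth}@{}}
\toprule
Proof & Method & Characterization theorems it relies on\\
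\midrule
Krebs et al.~\cite{KLPS} & Exponentially many successive factorizations & \fosuc~\cite{TW} and locality of $\da$~\cite{Alm}\\[0.5ex]
Place and Zeitoun~\cite{PZ24} & Temporal logic over a general class $\mathcal C$ of languages & $\mathrm{UPol}(\mathrm{BPol}(\mathcal C))$, with its inclusion in the temporal logic~\cite{PZ23}\\[0.5ex]
This paper & One factorization & None\\
\bottomrule
\end{tabular}
\caption{Three proofs that the condition $M(L)\in\meda$ is sufficient.}\label{tab:proofs}
\end{table}

Table~\ref{tab:proofs} compares our proof with the two earlier ones known to us. Place and Zeitoun~\cite{PZ24} obtain the theorem as one case of a much more general result, which we do not reprove. Their argument passes through temporal logic and the theory of unambiguous polynomial closure. Place and Segoufin~\cite{PS} gave a self-contained treatment of \fosuc. It can replace the two results quoted in~\cite{KLPS}, but not the sequence of factorizations.

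Several of our ingredients are borrowed. Factoring into words over smaller alphabets and then looking at neighbouring factors is the plan of~\cite{KLPS}. Lemma~\ref{lem:kl}, and its use to detect locally when a product leaves an $\cR$-class, are due to Kufleitner and Lauser~\cite[Lemmas~2--4]{KL}; a similar step appears in~\cite{PS}. The final induction follows Sch\"utzenberger~\cite{Sch65}. The game argument for necessity is a compact version of those in~\cite{KLPS,PS}. Ordering letters by their last occurrence is familiar from paging~\cite{ST} and from latest appearance records~\cite{GH}. Our contribution is the factorization derived from this order, and the direct proof that it makes possible.

\section{Two-variable logic and games}\label{sec:logic}

\subsection{The logic}

Alphabets are finite. We write $w(i)$ for the $i$th letter of a word $w$, and $\alpha(w)$ for the set of letters in $w$. Formulas of \fobet\ use only the variables $x$ and $y$, with equality, order, and the relations $a(x)$ and
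\[a(x,y)\iff \exists z\,(x<z<y\wedge a(z))\qquad(a\in A).\]
The empty word is allowed as a model. Given a formula $\phi(x)$, we obtain $\phi(y)$ by exchanging the two variables throughout. The successor relation $\suc(x,y)$ is expressed by $x<y\wedge\bigwedge_a\neg a(x,y)$. Until Section~\ref{sec:alt}, \emph{definable} means definable in \fobet.

\subsection{The game}

Write $w\equiv_k w'$ if $w$ and $w'$ agree on all sentences of quantifier depth at most $k$. This equivalence has finitely many classes, each of them definable. It is described by the standard two-pebble game~\cite{IK}. Since the pebble about to be lifted is irrelevant, we may play with one pebble on each word, as follows.

In the first round Player~1 places a pebble on either word, and Player~2 places the other pebble on the same letter in the other word. In each later round Player~1 moves either pebble to a new position. Player~2 must move the other pebble in the same direction, land on the same letter, and jump over the same set of letters. Then $w\equiv_k w'$ if and only if Player~2 can survive $k$ rounds.

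\subsection{Relativization}

\begin{lem}\label{lem:rel}
Let $\phi$ be a sentence of \fobet.
\begin{enumerate}
\item[(a)] Suppose a formula $\theta(x)$ defines an interval, possibly empty, in every word. Then `the factor on this interval satisfies $\phi$' is definable.
\item[(b)] Suppose a formula $x\sim y$ defines in every word an equivalence relation whose classes are intervals. Then `the factor on the class of $x$ satisfies $\phi$' is definable.
\end{enumerate}
\end{lem}

\begin{proof}
Atomic formulas have the same meaning in an interval as in the whole word, so we need only confine the quantifiers, which we take to be existential. For (a), guard each $\exists x$ by $\theta(x)$ and each $\exists y$ by $\theta(y)$. For (b), guard every quantifier by $x\sim y$, obtaining a formula $\phi'$. When both variables start in one class, each quantifier of $\phi'$ ranges over exactly that class. So $\exists y\,(y=x\wedge\phi')$ is the required formula.
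\end{proof}

\section{Background on finite monoids}\label{sec:algebra}

We use~\cite{Pin} as a general reference. The syntactic monoid of $L$ is written $M(L)$; it is finite when $L$ is first-order definable. Let $M$ be a finite monoid, and write $m^\omega$ for the idempotent power of $m\in M$. The relations $s\le_\cR t$, $s\le_\cL t$ and $s\le_\cJ t$ mean $s\in tM$, $s\in Mt$ and $s\in MtM$ respectively. The associated equivalences are $\cR,\cL,\cJ$, and the strict orders are $<_\cR,<_\cL,<_\cJ$. We need two textbook facts:
\begin{enumerate}
\item[(G1)] If $s<_\cR t$, then $s<_\cJ t$.
\item[(G2)] If $M$ is \emph{aperiodic}, that is, $m^\omega m=m^\omega$ for all $m$, then $s\Req t$ and $s\Leq t$ together imply $s=t$.
\end{enumerate}

For an idempotent $e$, let $M_e$ be the submonoid generated by $\{m: e\le_\cJ m\}$. The set $eM_ee$ is a monoid with identity $e$. The two classes that concern us are defined by
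\begin{align*}
M\in\da&\iff eM_ee=\{e\}\text{ for every idempotent }e\in M,\\
M\in\meda&\iff eM_ee\in\da\text{ for every idempotent }e\in M.
\end{align*}
Both conditions are left-right symmetric, pass to submonoids, and can be checked from the multiplication table.

Every $M\in\meda$ is aperiodic. Indeed, put $e=m^\omega$. The element $g=eme=m^\omega m$ of $eM_ee$ has $e$ as a power, so $e\le_\cJ g$ in this monoid. The definition of $\da$ gives $g=ege=e$.

\section{Characterization of the logic \fobet}\label{sec:char}

\begin{thm}[\cite{KLPS}]\label{thm:main}
A language $L\subseteq A^*$ is definable in \fobet\ if and only if $M(L)\in\meda$.
\end{thm}

In particular, definability of a regular language is decidable. We prove necessity here and sufficiency in Section~\ref{sec:fac}.

\subsection{Proof of necessity in Theorem~\ref{thm:main}}

The logical content is in the following lemma, whose proof we postpone briefly.

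\begin{lem}\label{lem:game}
Let $k,\ell\ge1$, and let $X,Y$ be words with $|X|\ge k\ell$. Put $W=X^{k+1}YX^{k+1}$ and $W'=X^{2k+2}$. Suppose that, in both $W$ and $W'$,
\begin{enumerate}
\item[(i)] every factor of length $\ell$ contains exactly the letters of $X$;
\item[(ii)] every factor of length at most $2k\ell+1$ is a factor of $X$.
\end{enumerate}
Then $pWq\equiv_k pW'q$ for all words $p,q$.
\end{lem}

Let $L$ be defined by a sentence of quantifier depth at most $k$, where $k\ge1$, and let $h:A^*\to M=M(L)$ be its syntactic morphism. Fix an idempotent $e\in M$, put $N=eM_ee$, and take an idempotent $f\in N$ and an element $g\in N_f$. We must show $fgf=f$.

Since $h^{-1}(e)$ is closed under concatenation, it contains a word $z$ using every letter that occurs in any of its words. If $e\le_\cJ h(u)$, then $u$ is a factor of a word of $h^{-1}(e)$, so $\alpha(u)\subseteq\alpha(z)$. Thus $M_e\subseteq h(\alpha(z)^*)$. If $z$ is empty then $N$ is trivial, so assume it is not.

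Write $g=g_1\cdots g_n$ with $n\geq1$ and $f\in Ng_iN$ for each $i$. Expanding $f=f^n$ gives a factorization $f=m_1\cdots m_t$ in $N$ that includes every $g_i$ among its factors. Choose words $u_i$ over $\alpha(z)$ with $m_i=e\,h(u_i)\,e$, and put
\[\ell=2|z|+\max_i|u_i|,\qquad c=2k\ell+1,\qquad U_i=z^cu_iz^c,\qquad X=U_1\cdots U_t.\]
Then $h(X)=f$, and some product $Y$ of the $U_i$ has $h(Y)=g$.

In any product of the $U_i$, a factor of length $\ell$ contains a copy of $z$, which gives (i). A factor of length at most $c$ either meets some $u_i$, and then lies in the surrounding $U_i$, or lies in a power of $z$, and then occurs in $z^c$. This gives (ii). By Lemma~\ref{lem:game}, no context distinguishes $W$ from $W'$ with respect to $L$. Hence $fgf=h(W)=h(W')=f$.\qed

\subsection{Proof of Lemma~\ref{lem:game}}

For $1\le r\le k$, call the prefix $pX^r$ and the suffix $X^rq$ of either word its \emph{$r$-margins}. Two positions, one in each word, are \emph{twins} if they occupy the same place in the same $k$-margin. The \emph{$d$-neighbourhood} of $i$ is the sequence of letters at positions $i-d,\dots,i+d$, padded with blanks beyond the ends of the word.

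Call two positions \emph{$r$-matched} if they have the same $r\ell$-neighbourhood, and are twins whenever either lies in an $r$-margin. Twins are $r$-matched for every $r\le k$, because $|X|\ge k\ell$ and both words begin with $pX^{k+1}$ and end with $X^{k+1}q$.

Every position has an $r$-matched position in the other word, which we call its \emph{default reply}. If it lies in an $r$-margin, take its twin. Otherwise its $r\ell$-neighbourhood lies within $W$ or $W'$, and so occurs in $X$ by (ii). Take the centre of such an occurrence, in the copy of $X$ just before the right $r$-margin.

Player~2 opens with the default reply for $r=k$. It now suffices to show that from $(r+1)$-matched positions $i,j$, with $1\le r<k$, she can always reach $r$-matched positions $i',j'$. By symmetry, suppose Player~1 moves right from $i$ to $i'$.
\begin{itemize}
\item If $i'$ is in the left $r$-margin, or $i$ is in the right $(r+1)$-margin, then $i,j$ are twins. She moves the same distance, jumping over the same word, and $i',j'$ are twins.

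\item If $i'\le i+\ell$, she again moves the same distance. The jumped words and the new $r\ell$-neighbourhoods agree, since they lie within the old $(r+1)\ell$-neighbourhoods. If $i'$ or $j'$ is in an $r$-margin, then $i$ or $j$ was in the $(r+1)$-margin on that side. In that case $i,j$ were twins, and so are $i',j'$.

\item Otherwise she plays the default reply $j'$. Both $i$ and $j$ precede the right $(r+1)$-margin, and at least $\ell$ letters of that margin precede $j'$. So she moves right and jumps at least $\ell$ consecutive letters of $W$ or $W'$. So does Player~1: he jumps at least $\ell$ letters, including a whole copy of $X$ if he starts in $p$ or ends in $q$. Positions in $p$ and $q$ are matched only with their twins, so both jumps cover the same parts of $p$ and $q$. By (i), the sets of jumped letters agree.\qed
\end{itemize}

\section{The factorization by oldest letters}\label{sec:fac}

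Let $h:A^*\to M$ be a morphism onto a monoid in $\meda$, and call $h(u)$ the \emph{value} of $u$. For sufficiency we must show that each $h^{-1}(m)$ is definable. We use induction on $n=|A|$. If $n\le1$, aperiodicity makes $h^{-1}(m)$ finite or cofinite, and it is definable because two variables can express `the length is at least $i$'. So let $n\ge2$. As $\meda$ is closed under submonoids, we may assume that $h^{-1}(m)\cap B^*$ is definable for all $m\in M$ and $B\subsetneq A$.

At a position $i$ of a word $w$, order the letters of $A$ from oldest to youngest by their last occurrence in $w(1)\cdots w(i)$. Letters that have not yet occurred come first, in some fixed order. Let $o(i)$ be the oldest letter. The maximal intervals on which $o$ is constant are the \emph{pieces} of $w$. We write $w_1,w_2,\dots$ for the successive pieces, regarded also as factors, and $x\sim y$ when $x$ and $y$ lie in the same piece.

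\begin{exa}
Let $A=\{a,b,c\}$, with the fixed order making $a$ oldest and $c$ youngest. Here is a word cut into pieces, with the oldest letter under each:
\[\underbrace{a}_{b}\cdot\underbrace{baab}_{c}\cdot\underbrace{cbcc}_{a}\cdot\underbrace{ac}_{b}\cdot\underbrace{bb}_{a}\cdot\underbrace{a}_{c}.\]
\end{exa}

\subsection{Pieces in logic}

\begin{lem}\label{lem:pieces}\leavevmode
\begin{enumerate}
\item[(a)] A piece with oldest letter $c$ contains no $c$, and the next piece, if there is one, begins with $c$.
\item[(b)] Any $n$ consecutive pieces together contain every letter.
\item[(c)] The relation $x\sim y$ is definable, and so is `the piece of $x$ has value $m$'.
\end{enumerate}
\end{lem}

\begin{proof}
Reading a letter makes it the youngest and preserves the order of the others. Hence $o(i)\ne w(i)$, and $o(i+1)\ne o(i)$ exactly when $w(i+1)=o(i)$. This is (a).

For (b), read the $n$ pieces from left to right. As long as some letter has not been met in this reading, the oldest letter is one that has not been met. So by (a), each piece begins with a new letter until all $n$ letters have appeared.

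For (c), the letter $c$ is older than $b\ne c$ at $x$ if and only if either
\[\exists y\,(y\le x\wedge b(y)\wedge\neg c(y,x)\wedge\neg c(x)),\]
or $c$ precedes $b$ in the fixed order and $\neg\exists y\,(y\le x\wedge c(y))$. A conjunction over $b$ gives a formula $\old_c(x)$ expressing $o(x)=c$. By (a), for $x\le y$,
\[x\sim y\iff\bigvee_{c\in A}\bigl(\old_c(x)\wedge\neg c(x,y)\wedge\neg c(y)\bigr),\]
and the case $y\le x$ is obtained by exchanging the variables. Finally, when $\old_c(x)$ holds, the piece of $x$ is a word over $A\setminus\{c\}$. To test its value, apply Lemma~\ref{lem:rel}(b) to a sentence defining $h^{-1}(m)\cap(A\setminus\{c\})^*$.
\end{proof}

For any formula $\phi(x)$, the formula
\[\prev_\phi(x)=\exists y\,\bigl(x\sim y\wedge\exists x\,(\suc(x,y)\wedge\neg(x\sim y)\wedge\phi(x))\bigr)\]
says that there is a piece just before that of $x$, and that its last position satisfies $\phi$.

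Put $K=n|M|$. The \emph{view} of the piece $w_j$ is the sequence of values of the last $K$ pieces among $w_1,\dots,w_j$, or of all of them if $j<K$. There are finitely many views. By Lemma~\ref{lem:pieces}(c) and at most $K$ nested uses of $\prev$, the property `the piece of $x$ has view $\sigma$' is definable for each $\sigma$.

\subsection{Descents}

For $s\in M$, the \emph{$s$-descent} of $w$ is the first piece $w_j$, if any, such that $s\,h(w_1\cdots w_j)<_\cR s$. We show that views suffice to locate it. The first lemma is that of Kufleitner and Lauser~\cite[Lemma~2]{KL}, and we include its proof.

\begin{lem}\label{lem:kl}
Let $e$ be an idempotent with $eMe\in\da$, and let $t,t'\in Me$ satisfy $t\Req t'$. For every $r\in M$, we have $tr\Req t$ if and only if $t'r\Req t'$.
\end{lem}

\begin{proof}
Suppose $tr\Req t$. Choose $m_1,m_2,m_3$ with $tm_1=t'$, $t'm_2=t$ and $trm_3=t$. Put $g_1=em_1e$, $g_2=em_2e$ and $g_3=erm_3e$. Since $te=t$ and $t'e=t'$, we have $tg_1=t'$, $t'g_2=t$ and $tg_3=t$. So $f=(g_1g_2g_3)^\omega$ satisfies $tf=t$. In $eMe$ both $g_1$ and $g_3$ are $\cJ$-above $f$, so $fg_1g_3f=f$. Therefore
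\[t=tfg_1g_3f=t'g_3f\in t'rM,\]
which gives $t'r\Req t'$. The converse is symmetric.
\end{proof}

\begin{lem}\label{lem:descent}
For each $s\in M$ there is a set $D_s$ of views with the following property. A word has an $s$-descent if and only if it has a piece with view in $D_s$, and the $s$-descent is then the first such piece.
\end{lem}

\begin{proof}
Let $D_s$ consist of the views of the $s$-descents of all words. Let $w_j$ be the $s$-descent of $w$. Let $w'_{j'}$ be a piece of a word $w'$ that has the same view and is not preceded by an $s$-descent. It suffices to show that $s\,h(w'_1\cdots w'_{j'})<_\cR s$. If the view has fewer than $K$ entries, then $h(w'_1\cdots w'_{j'})=h(w_1\cdots w_j)$ and we are done.

Otherwise, group the view into $|M|$ consecutive blocks of $n$ entries, with products $m_1,\dots,m_{|M|}$. By the pigeonhole principle there are $0\le i<i'\le|M|$ with $m_1\cdots m_i=m_1\cdots m_{i'}$. Put
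\[g=m_1\cdots m_i,\qquad e=(m_{i+1}\cdots m_{i'})^\omega,\qquad r=m_{i+1}\cdots m_{|M|}.\]
Then $ge=g$. By Lemma~\ref{lem:pieces}(b), $e$ is the value of a word containing every letter. Since $h$ is onto, $M_e=M$, and so $eMe\in\da$. Now consider
\[t=s\,h(w_1\cdots w_{j-K})\,g,\qquad t'=s\,h(w'_1\cdots w'_{j'-K})\,g.\]
Both lie in $Me$. Both are $\cR$-equivalent to $s$, as they arise from prefixes ending before $w_j$ and $w'_{j'}$ respectively. Since $tr=s\,h(w_1\cdots w_j)<_\cR t$, Lemma~\ref{lem:kl} gives $s\,h(w'_1\cdots w'_{j'})=t'r<_\cR t'\Req s$.
\end{proof}

Let $\delta(x)$ say that some $y\le x$ lies in a piece with view in $D_s$. Then $\exists x\,\delta(x)$ says that there is an $s$-descent. The intervals before, on, and after the $s$-descent are defined by $\neg\delta$, by $\delta\wedge\neg\prev_\delta$, and by $\prev_\delta$.

\subsection{Proof of sufficiency in Theorem~\ref{thm:main}}\label{sec:suff}

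Fix $m\in M$. Working down the $\cJ$-order, assume that $h^{-1}(t)$ is definable whenever $t>_\cJ m$. We claim that for each $s\in M$ the language
\[L_s=\{w: s\,h(w)\Req m\}\]
is definable. Working up the $\cR$-order, assume this for all $s'<_\cR s$.

A word $w$ with no $s$-descent has $s\,h(w)\Req s$. So it lies in $L_s$ exactly when $s\Req m$.

Any other word factors as $w=uvu'$, where $v$ is its $s$-descent. Put $t=h(u)$ and $r=h(v)$, so that $str<_\cR st\Req s$. Then $w\in L_s$ if and only if $u'\in L_{str}$, and when this holds, (G1) gives
\[t\ge_\cJ st>_\cJ str\ge_\cJ m.\]
Hence $w\in L_s$ if and only if, for some $t,r\in M$ with $t>_\cJ m$ and $str<_\cR s$,
\begin{equation}\label{eq:rec}
u\in h^{-1}(t),\qquad h(v)=r,\qquad u'\in L_{str}.
\end{equation}
The languages $h^{-1}(t)$ and $L_{str}$ are definable by the two inductive assumptions. The intervals occupied by $u,v,u'$ are definable, so Lemma~\ref{lem:rel}(a) expresses the first and third conditions, and Lemma~\ref{lem:pieces}(c) expresses the second. This proves the claim.

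Taking $s=1$, we find that $\{w:h(w)\Req m\}$ is definable. The logic and our assumptions on $h$ and $m$ are left-right symmetric, so $\{w:h(w)\Leq m\}$ is definable too. By (G2), the intersection of these two languages is $h^{-1}(m)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Alternation depth}\label{sec:alt}

In this section formulas may use any number of variables. As usual, $\Sigma_d$ and $\Pi_d$ are the classes of $FO[<]$ formulas with $d$ alternating blocks of quantifiers, starting with $\exists$ and $\forall$ respectively. The \emph{alternation depth} of a language is the least $d$ for which a boolean combination of $\Sigma_d$ sentences defines it. For \fobet, it is shown in~\cite[Section~3]{KLPS} that this depth is unbounded when the alphabet varies. A bound of $3$ for two letters is also reported there, and a bound linear in $|A|$ is conjectured.

\begin{thm}
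Every language $L\subseteq A^*$ definable in \fobet\ has alternation depth at most $|A|+1$.
\end{thm}

\begin{proof}
We regard $\Sigma_d$ as containing $\Pi_{d-1}$ and as closed under $\wedge$, $\vee$ and $\exists$. Conversion to prefix form can affect only the empty word, which a boolean combination corrects. The class $\Sigma_d$ is also closed under relativization to an interval specified by its endpoints.

By Theorem~\ref{thm:main}, it suffices to follow Section~\ref{sec:fac} and check that each $h^{-1}(m)$ is in $\Sigma_{n+1}$. For $n\le 1$ this is clear. For $n\ge2$, the languages over smaller alphabets are in $\Sigma_n$ by induction. The formula $\old_c(x)$ is in $\Sigma_2$. So is `$[x,y]$ is a piece', since it says that for some $c$:
\begin{itemize}
\item $\old_c(x)$ holds and $c$ does not occur in $[x,y]$;
\item $y$ is the last position or is followed by $c$;
\item $x$ is the first position or carries the letter $o(x-1)$.
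\end{itemize}
Hence `$[x,y]$ is a piece of value $r$' is in $\Sigma_n$. Quantifying existentially over the endpoints of at most $K$ pieces, we see that `the piece of $x$ has its view in $D_s$' is in $\Sigma_n$. By Lemma~\ref{lem:descent}, `there is no $s$-descent' and `$[x,y]$ is the $s$-descent' are therefore in $\Sigma_{n+1}$.

Quantifying over these two endpoints, we can express~\eqref{eq:rec} in $\Sigma_{n+1}$ whenever $h^{-1}(t)$ and $L_{str}$ are in $\Sigma_{n+1}$. So the two inductions of Section~\ref{sec:suff}, and the final intersection, stay within this class.
\end{proof}

\section{Characterization of \fofac}\label{sec:betfac}

The logic \fofac\ has a relation $\langle u\rangle(x,y)$ for each $u\in A^+$, asserting that the factor $u$ occurs strictly between $x$ and $y$. It is interpreted in nonempty words. We write $S(L)$ for the syntactic semigroup of $L$.

\begin{thm}[\cite{KLPS}]\label{thm:fac}
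A language $L\subseteq A^+$ is definable in \fofac\ if and only if $S(L)\in\meda*\mathbf D$. This condition is decidable for regular $L$.
\end{thm}

We follow the reduction to Theorem~\ref{thm:main} given in~\cite[Section~8]{KLPS}, with a direct game argument in place of its use of threshold logic. As there, the operation $\mathbf V\mapsto\mathbf V*\mathbf D$ enters only through the following result. For $k>1$, let $w^{(k)}$ be the sequence of factors of $w$ of length $k$, read as a word over the alphabet $A^k$.

\begin{thm}[Straubing~\cite{Str}]\label{thm:vd}
Let $\mathbf V$ be a nontrivial variety of finite monoids, and let $h:A^+\to S$ be a morphism onto a finite semigroup. Then $S\in\mathbf V*\mathbf D$ if and only if there are $k>1$ and a morphism $g$ from $(A^k)^*$ to a monoid in $\mathbf V$ such that, for words $w$ of length at least $k-1$, the value $h(w)$ is determined by $g(w^{(k)})$ and the prefix and suffix of $w$ of length $k-1$.

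Moreover, if $\mathbf V$ has decidable membership and contains $M((ab)^*)$, then $\mathbf V*\mathbf D$ has decidable membership.
\end{thm}

The class $\meda$ is a variety, because $\da$ is one. For products, use $(M\times N)_{(e,f)}\subseteq M_e\times N_f$. For a surjection $\pi:M\to N$ and an idempotent $f\in N$, any idempotent $e$ in the minimal ideal of $\pi^{-1}(f)$ satisfies $\pi(M_e)=N_f$.

Let $\#$ be a new letter and put $\hat w=(\#^{k-1}w)^{(k)}$. Thus $\hat w$ has the same positions as $w$, and its $i$th letter is the window of length $k$ ending at $i$.

\begin{lem}\label{lem:windows}
The languages definable in \fofac\ are exactly those of the form $\{w\in A^+:\hat w\in L'\}$, where $k>1$ and $L'$ is definable in \fobet\ over $(A\cup\{\#\})^k$.
\end{lem}

\begin{proof}
Given $L'$, we translate the atomic formulas of its defining sentence. The window at $x$, or at any fixed distance from $x$, can be tested using successor. A window $u$ occurs in $\hat w$ strictly between $x$ and $y$ if and only if either $\langle u\rangle(x,y)$ holds in $w$, or $u$ is the window at $x+d$ for some $1\le d<k$ with $x+d<y$. (The first alternative is omitted if $u$ contains $\#$.) The condition $x+d<y$ is expressed by $\bigvee_{|v|=d}\langle v\rangle(x,y)$.

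Conversely, let $L$ be defined by a sentence of depth $r$ that mentions only factors of length at most $k$, where $k>1$. In the corresponding game, the two players must jump over the same factors of length at most $k$. We show that if $\hat v\equiv_{kr}\hat w$, then Player~2 survives $r$ rounds of this game on $v,w$. We can then take for $L'$ the union of the $\equiv_{kr}$-classes of the words $\hat w$ with $w\in L$.

She copies the opening round. She splits a later move between positions $i<i'$ into at most $k$ moves, along
\[i,\ i+1,\ \dots,\ \min(i+k-1,\,i'),\ i'\]
in the appropriate direction, and answers these by her strategy on $\hat v,\hat w$. Unit steps are answered by unit steps. So if $i'\le i+k$, the two players jump over the same word. Otherwise, the windows jumped in the one long step are exactly the factors of length $k$ lying strictly between $i$ and $i'$, and likewise for her reply. These two nonempty sets agree, and they determine the shorter factors as well.
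\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
Suppose $L$ is definable, and take $k$ and $L'$ from Lemma~\ref{lem:windows}. Let $g$ be the syntactic morphism of $L'$, restricted to $(A^k)^*$. By Theorem~\ref{thm:main}, it maps into a monoid in $\meda$. If $|w|\ge k-1$, then $\widehat{pwq}=Pw^{(k)}Q$, where $P$ and $Q$ depend only on $p$, $q$ and the prefix and suffix of $w$ of length $k-1$. So this prefix and suffix, together with $g(w^{(k)})$, determine the image of $w$ in $S(L)$. Theorem~\ref{thm:vd} gives $S(L)\in\meda*\mathbf D$.

Conversely, take $k$ and $g$ from Theorem~\ref{thm:vd}. Extend $g$ by sending windows containing $\#$ to $1$, so that $g(\hat w)=g(w^{(k)})$. By Section~\ref{sec:fac} and Lemma~\ref{lem:windows}, each condition $g(\hat w)=m$ is definable in \fofac. Prefixes, suffixes and individual short words are definable using successor. Hence $L$ is definable.

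Finally, $(ab)^*$ is definable using successor, so $M((ab)^*)\in\meda$. Decidability follows from the last part of Theorem~\ref{thm:vd}.
\end{proof}

\end{document}
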